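\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{Localized carriers and the photoemission condensate\\
of a current-carrying superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a small supercurrent turns the photoemission condensate peak of a
uniformly paired superconductor into a test of Anderson localization. For
localized carriers we obtain the exact limiting line shape and invert it for
the distribution of wavefunction sizes at the Fermi level. For arbitrary
disorder we obtain a sum rule that gives the normal state mean-square
displacement from the weight pushed into the gap. Without a current, localized
and itinerant carriers can have identical spectra.
\end{abstract}
\maketitle

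%\section{Introduction}
An unsettled question about disordered superconductors is whether a
one-electron spectrum can tell localized carriers from itinerant ones. Ma,
Quitmann, Kelley, Margaritondo and Onellion~\cite{Source} found samples of
Bi$_2$Sr$_2$CaCu$_2$O$_{8+x}$ with a condensate peak below $T_c$ and no band
above it. They took this as evidence that localized carriers are paired, but
could not characterize those carriers. The pairing of localized states has an
extensive theory~\cite{Anderson,BS,MaLee,GRT,FIKC}. Separately, the broadening
of the peak by a supercurrent is understood for ballistic and diffusive
carriers~\cite{AG,Maki,Fulde} and has been measured by
tunneling~\cite{Anthore}. Photoemission under current has also been
performed~\cite{Kaminski,Naamneh}. That theory of broadening is quasiclassical,
however, and does not reach the localized regime. De Gennes and
Tinkham~\cite{dGT} related pair breaking to general normal state dynamics, but
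for a small order parameter. Here we treat the gap edge at finite order
parameter and any strength of disorder. We show how the peak establishes that
the paired carriers are localized and how it measures their size. To our
knowledge both the line shape and the sum rule are new. The reader should keep
in mind that they are theorems about the Bogoliubov--de Gennes equations with a
uniform $s$-wave amplitude. We report no data, and we do not model the
anisotropic gap of the cuprates.

%\section{Model}
The normal state Hamiltonian $h$ is a real symmetric random matrix on
$\mathbb Z^d$, with finite range, uniformly bounded entries and a
translation-invariant distribution. Let $\mu$ be the Fermi energy,
$\kappa=h-\mu$, and $x$ the first coordinate. With pair momentum $2q$ along this
axis, the quasiparticle Hamiltonian is
\begin{equation}
\mathsf H_q=\begin{pmatrix}\kappa&\Delta e^{2iqx}\\
\Delta e^{-2iqx}&-\kappa\end{pmatrix},\qquad \Delta>0 .
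\label{H}
\end{equation}
An operator is called covariant if it is translated along with the disorder.
Its trace per site is $\Tr(Z)=\Ex\,Z(0,0)$, where $\Ex$ is the disorder average
and Nambu indices, if present, are summed. The angle-resolved spectral function
$A_q$ is defined by
\[
\int f(p)\varphi(\omega)A_q(dp,d\omega)
=\Tr\big(F\,[\varphi(\mathsf H_q)]_{11}\big),
\]
where $F$ is multiplication by $f(p)$ in momentum space. Photoemission probes
$\omega<0$. We write $N_q(E)$ for the number per site of states of
$\mathsf H_q$ with binding energy $0\le-\omega<E$.

We say that the carriers are \emph{localized} in an open interval $I$ if two
conditions hold. First, the spectrum of $h$ in $I$ is almost surely simple and
pure point, with eigenvalues $\xi_\alpha$ and real normalized eigenfunctions
$\psi_\alpha$. Second, $\av{s^2}<\infty$, where
\[
s_\alpha^2=\langle\psi_\alpha,x^2\psi_\alpha\rangle
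-\langle\psi_\alpha,x\psi_\alpha\rangle^2,\qquad
\av{\theta}=\Ex\sum_{\xi_\alpha\in I}\psi_\alpha(0)^2\,\theta_\alpha .
\]
Thus $s_\alpha$ is the size of the state along the flow, and $\av{\cdot}$ is a
sum over states per site. States outside $I$ may be itinerant. Both conditions
hold at all energies in the strongly disordered Anderson model with a bounded,
compactly supported single-site density. Indeed its spectrum is simple and pure
point~\cite{Aizenman,Simon}, and
$\Ex\sum_\alpha|\psi_\alpha(0)\psi_\alpha(y)|\le Ce^{-c|y|}$~\cite{Aizenman}.

Let $\nu_\mu(ds,dp)$ be the Lebesgue derivative at $\xi=\mu$ of the measure
\[
\av{\delta_{\xi_\alpha}(d\xi)\,\delta_{s_\alpha}(ds)\,
|\hat\psi_\alpha(p)|^2}\;dp/(2\pi)^d .
\]
It is the joint distribution of size and momentum at the Fermi level. Its total
mass is the density of states $\nu$, and $\nu_\mu(ds)$ denotes its first
marginal.

%\section{Results and Discussion}
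We begin at rest. For $q=0$, diagonalizing $h$ gives the familiar
result~\cite{Anderson} that $A_0$ is fixed by the normal state spectral function
$A_N$. At the edge, $A_0\simeq\Delta A_N(p,\mu)/\sqrt{\omega^2-\Delta^2}$, so a
peak appears whether or not $A_N$ shows a band. This says nothing about
localization. Take a clean band $h_0$ with density of states $\rho_0$, and
multiply $h_0(y,y')$ by $\sigma_y\sigma_{y'}$, with independent unbiased signs
$\sigma_y$ (Mattis's device~\cite{Mattis}). The carriers remain ballistic, but
$A_N(p,\omega)=\rho_0(\omega)$ at every $p$. Now take no hopping at all, and
independent site energies distributed as $\rho_0$. Every state is localized, and
$A_N$ is the same. Both systems show a condensate peak with no normal state band,
and their averaged spectra agree exactly in both phases.

A current removes this ambiguity.

\medskip\noindent\textbf{Theorem 1 (line shape).}
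\emph{Let the carriers be localized in $I$. Put $a=2\Delta q$ and
$u(\omega)=-2\Delta(\omega+\Delta)/a^2$. For almost every $\mu\in I$, all
continuous $f$, and all continuous $\varphi$ of compact support,}
\begin{equation}
\lim_{q\downarrow0}\frac1a\int f(p)\,\varphi(u(\omega))\,A_q(dp,d\omega)
=\frac12\int\nu_\mu(ds,dp)\,f(p)\int_{-s^2}^\infty
\frac{\varphi(u)\,du}{\sqrt{u+s^2}} .
\label{shape}
\end{equation}
\emph{Moreover, for every real $u$,}
\begin{equation}
\lim_{q\downarrow0}\frac1a\,N_q\Big(\Delta+\frac{a^2u}{2\Delta}\Big)
=2\int\nu_\mu(ds)\sqrt{(u+s^2)_+} .
\label{count}
\end{equation}

In ordinary units, Eq.~(\ref{shape}) says that near the edge
\begin{equation}
A_q(p,\omega)\simeq\Delta\int
\frac{\nu_\mu(ds,p)}{\sqrt{\omega^2-\Delta^2+4\Delta^2q^2s^2}},
\label{plain}
\end{equation}
the integral running over sizes for which the root is real.

The second result makes no assumption about localization. Let
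$G=(\kappa-i\epsilon)^{-1}$ and
\[
M(\epsilon)=\sum_y y_1^2\;\Ex|G(y,0)|^2 .
\]
This is the mean-square displacement in the Kubo formula of the normal state. In
a metal with diffusion constant $D$ it behaves as $\pi\nu D/\epsilon^2$.

\medskip\noindent\textbf{Theorem 2 (sum rule).}
\emph{Suppose that $h$ has at most $C_0\eta$ states per site within $\eta$ of
$\mu$, for all $\eta>0$. Fix $q_0>0$ and put $\epsilon=\sqrt{2\Delta\delta}$.
As $\delta\downarrow0$,}
\begin{equation}
S(\delta)\equiv\int_0^{q_0}N_q(\Delta-\delta)\,\frac{dq}{q^3}
=\Delta^2M(\epsilon)\big[1+O(\epsilon^{1/4})\big]+O(\epsilon^{-1/2}).
\label{sum}
\end{equation}

The hypothesis holds at almost every $\mu$ for any $h$. It holds at every $\mu$
for independent site energies with a bounded density~\cite{Wegner}. Write $S_i$
for the integral with the flow along the $i$th axis.

\medskip\noindent\textbf{Corollary (test of localization).}
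\emph{For almost every $\mu$ the following hold as $\delta\downarrow0$.}

\emph{(a) If the carriers are localized in an interval containing $\mu$, then
$\epsilon S(\delta)\to2\pi\Delta^2\int s^2\,\nu_\mu(ds)<\infty$.}

\emph{(b) If the continuous spectral subspace of $h$ has a positive density of
states at $\mu$, however small, then $\epsilon\sum_iS_i(\delta)\to\infty$.}

\medskip
Three consequences deserve comment. First, localized carriers give a peak of
width $\propto q^2$. The known widths are $\propto q$ for ballistic and
$\propto q^{4/3}$ for diffusive carriers~\cite{AG,Maki,Fulde}. Each localized
state has its edge lowered by $2\Delta q^2s_\alpha^2$. This is the analogue, for
one eigenfunction, of the quantum metric factor in flat-band
pairing~\cite{PT}. The shift alone is what formal second-order perturbation
theory would give. The content of Theorem 1 is that it survives in a dense
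spectrum, where every state has arbitrarily close resonant partners.

Second, the line shape can be inverted. Write the right side of
Eq.~(\ref{shape}) as $\int f(p)\varphi(u)\mathcal A(u,dp)\,du$. Since
$\int_0^1[v(1-v)]^{-1/2}dv=\pi$,
\begin{equation}
\nu_\mu(\{s>s_0\},dp)=\frac2\pi\int_{-\infty}^{-s_0^2}
\frac{\mathcal A(u,dp)\,du}{\sqrt{-s_0^2-u}} .
\end{equation}
The subgap spectrum therefore determines the distribution of sizes at every
momentum.

Third, $S(\delta)$ grows as $\delta^{-3/2}$, $\delta^{-1}$ and $\delta^{-1/2}$
for ballistic, diffusive and localized carriers. The diffusive case checks the
constant in Eq.~(\ref{sum}). Near the edge, the Abrikosov--Gor'kov--Maki
equations reduce to $\delta/\Delta=v^2/2+\zeta/v$ with $\zeta=2Dq^2/\Delta$, and
to $N_q=2\nu\Delta|{\rm Im}\,Y|$ with $Y=v+\zeta/2v^2$. The physical branch
$Y(\zeta)$ is cut only on the positive axis, grows as $\zeta^{1/3}$, and has
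$Y'(0)=-\Delta/4\delta$. Cauchy's formula gives
$\int|{\rm Im}\,Y|\,d\zeta/\zeta^2=\pi\Delta/4\delta$. Hence
$S=\pi\nu D\Delta/2\delta$, which is $\Delta^2\pi\nu D/\epsilon^2$ as required.

\medskip
We now give the proofs. They use the trace per site as in
Ref.~\cite{Bellissard}, and the Birman--Schwinger method~\cite{Schwinger}, which
Klich~\cite{Klich} has used to bound the number of Andreev states in a normal
inclusion.

\emph{Counting states.} The bounded covariant operators form a von Neumann
algebra with finite trace $\Tr$. Put $\|Z\|_2^2=\Tr(Z^*Z)$. The completion $L^2$
consists of the covariant kernels with $\sum_y\Ex|Z(0,y)|^2<\infty$. For
self-adjoint $Z$, let $n(Z>c)$ be the trace of the indicated spectral
projection. The min-max principle holds for $\Tr$ as it does for
matrices~\cite{FK}. Hence $n(Z>c)$ is monotone in $Z$, and for invertible $U$
\begin{equation}
n(Z+Z'>c+c')\le n(Z>c)+n(Z'>c'),\qquad n(U^*ZU<0)=n(Z<0).
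\label{rules}
\end{equation}
For operators, $O(\cdot)$ refers to the operator norm.

Conjugation by ${\rm diag}(e^{iqx},e^{-iqx})$ turns Eq.~(\ref{H}) into the
covariant operator $H_q=\kappa_q\tau_3+\Delta\tau_1+j_q$. Here $\tau_i$ are
Pauli matrices, and $\kappa_q$ and $j_q$ have kernels
$\kappa(y,y')\cos q(y_1-y_1')$ and $-ih(y,y')\sin q(y_1-y_1')$. Thus
\[
\kappa_q=\kappa+O(q^2),\qquad j_q=qj+O(q^3),\qquad j=i[h,x].
\]
In the eigenbasis of $\tau_1$,
\[
-H_q-E=\begin{pmatrix}-(\Delta+E+j_q)&-\kappa_q\\
-\kappa_q&\Delta-E-j_q\end{pmatrix}.
\]
For small $q$ and $E\ge0$ the upper left block is negative definite. Eliminating
it by a triangular congruence gives $n(-H_q<E)=1+n(\Sigma<0)$, where
\begin{equation}
\Sigma=\Delta-E-j_q+\kappa_q(\Delta+E+j_q)^{-1}\kappa_q .
\label{schur}
\end{equation}
At $E=0$ we have $\Sigma>0$. Therefore $N_q(E)=n(\Sigma<0)$.

The count $N_q$ is itself measured by photoemission. Let $\Pi$ project on the
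states it counts, with $E\le\Delta$, and let $H'=H_q-j_q$. Since
$H'^2=\kappa_q^2+\Delta^2$, we have $H'\Pi=-\Delta\Pi+O(q)$, and so
$\kappa_q\Pi=O(\sqrt q)$. The identity $H'\tau_3+\tau_3H'=2\kappa_q$ then gives
$\Pi\tau_3\Pi=O(\sqrt q)$. The angle-integrated weight of $A_q$ at these binding
energies is thus $[\frac12+O(\sqrt q)]N_q(E)$.

\emph{Resonances.} Put $\gamma(\xi)=a/\sqrt{(\xi-\mu)^2+a^2}$. We use the
standard differentiation theorems for a finite measure $\rho$ on the line with
Lebesgue derivative $\rho'$. At almost every $\mu$, $a^{-1}\rho(\mu+aJ)\to
|J|\rho'(\mu)$ for bounded intervals $J$, and, for $L\ge1$,
\begin{equation}
\int\gamma^2d\rho=[\pi\rho'(\mu)+o(1)]\,a,\qquad
\int_{|\xi-\mu|>La}\gamma^2d\rho\le Ca/L .
\label{leb}
\end{equation}
The next statement shows that resonant pairs of levels are negligible.

\medskip\noindent\textbf{Lemma.} \emph{Let $m$ be a finite positive measure on
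$\mathbb R^2$ with no mass on $\{\xi=\xi'\in I\}$. Then
$\int\gamma(\xi)\gamma(\xi')\,dm=o(a)$ for almost every $\mu\in I$.}

\emph{Proof.} The diagonal outside $I$ contributes $O(a^2)$. Let $\rho_\eta$ be
the mean of the two marginals of $m$ restricted to $0<|\xi-\xi'|<\eta$. This
strip contributes at most
$\int\gamma^2d\rho_\eta=[\pi\rho_\eta'(\mu)+o(1)]a$. As $\eta=1/l$ decreases to
zero, $\rho'_\eta$ decreases and its integral tends to zero, so
$\rho_\eta'(\mu)\to0$ almost everywhere. For $|\xi-\xi'|\ge\eta$ we have
$\gamma(\xi)\gamma(\xi')\le(2a/\eta)[\gamma(\xi)+\gamma(\xi')]$. By dominated
convergence this contributes $o(a)$ unless $\mu$ is an atom of a marginal of
$m$. $\square$

\medskip\emph{Proof of Theorem 1.} Set
\[
w=\kappa^2+a^2,\qquad g=aw^{-1/2}=\gamma(h),\qquad \sigma=\kappa w^{-1/2},
\]
so that $\sigma^2+g^2=1$. Let $P(d\xi)$ be the spectral measure of $h$, and
$P=P(I)$. We identify a label $\theta_\alpha$ with the operator
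$\theta=\sum_\alpha\theta_\alpha|\psi_\alpha\rangle\langle\psi_\alpha|$. For
$Z\in L^2$ let $Z^{\rm d}$ be the operator with labels
$Z_\alpha=\langle\psi_\alpha,Z\psi_\alpha\rangle$.

Because the spectrum in $I$ is simple and pure point, $Z^{\rm d}$ is the
long-time average of $e^{iht}PZPe^{-iht}$. By the mean ergodic theorem, the
measure $m_Z=\|P(d\xi)ZP(d\xi')\|_2^2$ therefore has mass $\|Z^{\rm d}\|_2^2$ on
$\{\xi=\xi'\in I\}$. The Lemma, applied to $Z-Z^{\rm d}$, gives
\begin{equation}
\|gZg-g^2Z^{\rm d}\|_2^2=o(a)\quad\text{for almost every }\mu\in I .
\label{diag}
\end{equation}
We shall use this for countably many $Z$ only. We also need, for bounded real
covariant labels $\theta$,
\begin{equation}
\|Z\theta\|_2^2=\Ex\sum_\alpha\theta_\alpha^2|(Z\psi_\alpha)(0)|^2
=\av{\theta_\alpha^2\|Z\psi_\alpha\|^2}.
\label{mass}
\end{equation}
The first equality is Parseval's. For the second, insert
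$\sum_y\psi_\alpha(y)^2=1$ and translate each term by $-y$.

\emph{Step 1: the current as a commutator.} Define $X_0=X_0P$ by
$X_0\psi_\alpha=(x-\langle\psi_\alpha,x\psi_\alpha\rangle)\psi_\alpha$. Its
kernel is covariant, and the computation (\ref{mass}) gives
$\|X_0\|_2^2=\av{s^2}<\infty$. Acting on $\psi_\alpha$ shows that
$i[h,X_0]=jP$. The operator $PX_0$ is self-adjoint, since its entries are the
off-diagonal matrix elements of $x$. Hence $X=X_0+X_0^*-PX_0$ is a self-adjoint
element of $L^2$ with
\[
X^{\rm d}=0,\qquad \|X\psi_\alpha\|=s_\alpha,\qquad
j=i[h,X]+(1-P)j(1-P).
\]
Since $\mu\in I$, the operator $(1-P)w^{-1/2}$ stays bounded as $a\to0$, and so
\begin{equation}
a\,w^{-1/2}jw^{-1/2}=i(\sigma Xg-gX\sigma)+O(a).
\label{comm}
\end{equation}

To resolve momentum we add a source. Let $f$ be a real trigonometric polynomial
with rational coefficients, $\hat F=F(1+\tau_3)/2$, and
\[
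\mathcal L_\lambda=2\Delta a^{-2}(-H_q-\Delta)+\lambda\hat F,\qquad
\mathcal N_\lambda(u)=n(\mathcal L_\lambda<u)-1 .
\]
The source adds $\lambda a^2F/4\Delta$ to each of the four blocks of $-H_q$.
Repeat the elimination (\ref{schur}) at $E=\Delta+a^2u/2\Delta$, and multiply on
both sides by $\sqrt{2\Delta}\,w^{-1/2}$. Use
$[\kappa_q+O(q^2)]w^{-1/2}=\sigma+O(q)$, $q^3w^{-1}=O(q)$ and
Eq.~(\ref{comm}). The result is $1-K+O(q)$, so
\begin{equation}
\mathcal N_\lambda(u)=n\big(K+O(q)>1\big),\qquad
K=g\big(1+u-\tfrac\lambda2F\big)g+i(\sigma Xg-gX\sigma).
\label{K}
\end{equation}

\emph{Step 2: an exact factorization.} Write $Z\approx Z'$ if
$n(|Z-Z'|>t)=o(a)$ for every $t>0$. By Chebyshev's inequality this holds if
$\|Z-Z'\|_2^2=o(a)$ or $\Tr|Z-Z'|=o(a)$. It also holds if the difference tends
to zero in norm.

Choose bounded self-adjoint covariant $X_r$ with
$\sum_r\|X-X_r\|_2^2<\infty$. Subtracting $X_r^{\rm d}$, we may assume
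$X_r^{\rm d}=0$. The Lebesgue derivatives of the measures
$\|(X-X_r)P(d\xi)\|_2^2$ have an integrable sum, so they tend to zero almost
everywhere. By Eq.~(\ref{leb}), for almost every $\mu$,
\begin{equation}
\lim_{r\to\infty}\lim_{a\to0}a^{-1}\|(X-X_r)g\|_2^2=0 .
\label{approx}
\end{equation}
Let $Q$ project on $|\kappa|\le La$, and put
\[
z_\alpha=1+u-\tfrac\lambda2F_\alpha,\qquad W=g^2zQ,\qquad
V=(1-Q)\,\sigma X_rg\,Q .
\]
For fixed $r$ and $L$, Eqs.~(\ref{leb}) and (\ref{diag}) give
\[
\|g(1-Q)\|_2^2\le Ca/L,\qquad
\|QX_rg\|_2^2\le(1+L^2)\|gX_rg\|_2^2=o(a).
\]
These bound $\|V-\sigma X_rg\|_2$. Also, with
$s_{r,\alpha}=\|X_r\psi_\alpha\|$, the operator
\[
(\sigma X_rg)^*(\sigma X_rg)=gX_r^2g-(gX_rg)^2
\]
differs from $g^2s_r^2$ by $o(\sqrt a)$ in $L^2$, again by Eq.~(\ref{diag}).

Now send $a\to0$, then $L\to\infty$, then $r\to\infty$. All these errors,
divided by $\sqrt a$, tend to zero. We may therefore let $r$ and $L$ grow slowly
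enough as $a\to0$ that $\|(X-X_r)g\|_2^2=o(a)$ and
\[
K\approx K'\equiv W+i(V-V^*),\qquad W\approx g^2z,\qquad
V^*V\approx g^2s_r^2 .
\]
Since $|s_{r,\alpha}-s_\alpha|\le\|(X-X_r)\psi_\alpha\|$, Eq.~(\ref{mass}) gives
$\av{g^2(s_r-s)^2}=o(a)$. Also $\av{g^2s^2}=O(a)$. By the Schwarz inequality,
$g^2s_r^2\approx g^2s^2$.

By construction $V^2=0$ and $WV=0$. For $c>0$, the operator $U=1-iV/c$ therefore
has inverse $1+iV/c$, and
\[
c-K'=U^*\big(c-W-V^*V/c\big)U .
\]
By Eq.~(\ref{rules}),
\begin{equation}
n(K'>c)=n(W+V^*V/c>c),\qquad W+V^*V/c\approx g^2(z+s^2/c).
\label{fact}
\end{equation}

\emph{Step 3: the limit.} The last operator is diagonal in the $\psi_\alpha$.
Let $\tilde\nu$ be the Lebesgue derivative at $\mu$ of the joint distribution of
$(s_\alpha,F_\alpha)$. For almost every $\mu$, the distribution of
$((\xi_\alpha-\mu)/a,\,s_\alpha,\,F_\alpha)$ under $a^{-1}\av{\cdot}$ converges
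vaguely to the product of Lebesgue measure and $\tilde\nu$. This follows by
differentiating against a countable dense set of test functions.

No mass escapes. Fix $c'>0$ and $\ell\ge1$, and consider the states with
$g^2(z+s^2/c)>c'$. Those with $|\xi_\alpha-\mu|>\ell a$ number $O(a/\ell)$, by
Eq.~(\ref{leb}) for the finite measure $\av{(1+s^2)\delta_{\xi_\alpha}}$. Those
with $|\xi_\alpha-\mu|\le\ell a$ and $s_\alpha>\ell$ also number $O(a/\ell)$, by
Chebyshev's inequality. Hence
\[
a^{-1}n\big(g^2(z+s^2/c)>c'\big)\to
2\int d\tilde\nu\,\sqrt{\big((z+s^2/c)/c'-1\big)_+}.
\]
The limit is continuous at $c=c'=1$. Equations (\ref{rules}), (\ref{K}) and
(\ref{fact}) now yield
\begin{equation}
a^{-1}\mathcal N_\lambda(u)\to
2\int d\tilde\nu\,\sqrt{(u+s^2-\lambda F_\alpha/2)_+}.
\label{source}
\end{equation}
The exceptional set of $\mu$ does not depend on $u$ or $\lambda$. At $\lambda=0$
this is Eq.~(\ref{count}).

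For smooth $\varphi$ of compact support, put
$\Phi_q(\lambda)=-a^{-1}\int\varphi(u)\mathcal N_\lambda(u)\,du$. Up to a
constant, this is $a^{-1}$ times the trace of an antiderivative of $\varphi$
evaluated at $\mathcal L_\lambda$. So
$\Phi_q'(\lambda)=a^{-1}\Tr(\varphi(\mathcal L_\lambda)\hat F)$. With
$P_\lambda$ the spectral measure of $\mathcal L_\lambda$,
\[
\frac{\Phi_q'(\lambda)-\Phi_q'(\lambda')}{\lambda-\lambda'}
=\frac1a\iint\frac{\varphi(v)-\varphi(v')}{v-v'}\,
\|P_\lambda(dv)\hat FP_{\lambda'}(dv')\|_2^2 .
\]
The integrand vanishes unless $v$ or $v'$ lies in the support of $\varphi$. That
support holds $O(a)$ states, uniformly for $|\lambda|\le1$, by
Eq.~(\ref{source}) and monotonicity. The $\Phi_q'$ are thus uniformly Lipschitz.
Since $\Phi_q$ converges by Eq.~(\ref{source}), its derivative converges too:
\[
a^{-1}\Tr(\varphi(\mathcal L_0)\hat F)\to
\frac12\int d\tilde\nu\,F_\alpha\int_{-s^2}^\infty
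\frac{\varphi(u)\,du}{\sqrt{u+s^2}} .
\]
Here $F_\alpha=\int f|\hat\psi_\alpha|^2dp/(2\pi)^d$. Undoing the gauge
transformation changes $F$ by $O(q)$, which does not affect the limit. This is
Eq.~(\ref{shape}) for a dense set of $f$ and $\varphi$. The measures are positive
and locally bounded, so it holds for all. $\square$

\medskip\emph{Proof of Theorem 2.} Now put $w=\kappa^2+\epsilon^2$,
$b=w^{-1/2}jw^{-1/2}$, $t=\epsilon^{1/4}$ and $E=\Delta-\delta$. Let
$q\le c_0t$, with $c_0$ a small constant, and let $\epsilon$ be small. Then
$2\Delta(\Delta+E+j_q)^{-1}$ lies between $1-t/2$ and $1+t/2$, and
$\pm(\kappa_q^2-\kappa^2)\le t\kappa^2/4+Cq^4/t$. Equation (\ref{schur}) gives
\[
\pm\big(2\Delta\,w^{-1/2}\Sigma w^{-1/2}-1+2\Delta q\,b\big)\le t+Cq^3w^{-1}.
\]
With $R(q)=n(Cq^3w^{-1}>t)$, Eq.~(\ref{rules}) yields
\begin{equation}
n(2\Delta qb>1+2t)-R(q)\le N_q(\Delta-\delta)\le n(2\Delta qb>1-2t)+R(q).
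\label{sandwich}
\end{equation}
The remainder vanishes unless $Cq^3>t\epsilon^2$, and by hypothesis it is at
most $C_0(Cq^3/t)^{1/2}$. Therefore
\[
\int_0^\infty R(q)\,\frac{dq}{q^3}=O(t^{-2/3}\epsilon^{-1/3})
=O(\epsilon^{-1/2}).
\]
All the counts are at most $2$, so the range $q>c_0t$ contributes
$O(t^{-2})=O(\epsilon^{-1/2})$ to the integral of each.

Since $h$ is real, complex conjugation sends $b$ to $-b$. The distribution of
$b$ is thus symmetric, and for $c>0$
\[
\int_0^\infty n(2\Delta qb>c)\,\frac{dq}{q^3}
=\frac{2\Delta^2}{c^2}\,\Tr(b_+^2)=\frac{\Delta^2}{c^2}\,\Tr(b^2).
\]
Finally $[x,G]=-iGjG$ and $G^*G=GG^*=w^{-1}$, so
$\Tr(b^2)=\|GjG\|_2^2=M(\epsilon)$. Integrating Eq.~(\ref{sandwich}) proves
Eq.~(\ref{sum}). $\square$

\medskip\emph{Proof of the Corollary.} By Theorem 2 it suffices to study
$\epsilon M(\epsilon)$. Define $\gamma$, $g$ and $\sigma$ with $\epsilon$ in
place of $a$.

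(a) By Eq.~(\ref{comm}), $\epsilon b=i(\sigma Xg-gX\sigma)+O(\epsilon)$. With
primes denoting evaluation at $\xi'$,
\[
\|\sigma Xg-gX\sigma\|_2^2
=\int\big(\gamma^2+\gamma'^2-2\gamma^2\gamma'^2
-2\sigma\sigma'\gamma\gamma'\big)\,dm_X .
\]
The last two terms give $o(\epsilon)$ by the Lemma, since $X^{\rm d}=0$. The
first two give $2\|Xg\|_2^2$, which is
$2\pi\epsilon\int s^2\nu_\mu(ds)+o(\epsilon)$ by Eqs.~(\ref{mass}) and
(\ref{leb}). Since $\|\epsilon b\|_2^2=\epsilon^2M$, the claim follows.

(b) Write $\nu=\nu_{\rm p}+\nu_{\rm c}$, for the densities of states at $\mu$ of
the pure point and continuous subspaces. For almost every $\mu$,
$(\epsilon/\pi)\sum_y\Ex|G(y,0)|^2\to\nu$. For fixed $y$, let
$\rho_y(d\xi)=\langle y|P(d\xi)|0\rangle$. Then
\[
\frac\epsilon\pi\,\Ex|G(y,0)|^2=\frac\epsilon\pi\,\Ex\iint
\frac{\rho_y(d\xi)\,\rho_y(d\xi')}{(\xi-\mu-i\epsilon)(\xi'-\mu+i\epsilon)} .
\]
The kernel has modulus $\gamma\gamma'/\pi\epsilon$, so the part $\xi\ne\xi'$
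tends to zero by the Lemma with $I=\mathbb R$. The part $\xi=\xi'$ comes from
eigenvalues only, and
$\sum_y\rho_y(\{\xi\})^2=\langle0|P(\{\xi\})|0\rangle$. Its sum over
$|y|\le\ell$ is therefore at most $\nu_{\rm p}+o(1)$. Weight at least
$\nu_{\rm c}$ remains at $|y|>\ell$. Summing over the axes,
$\liminf\epsilon\sum_iM_i\ge\pi\ell^2\nu_{\rm c}$ for every $\ell$. $\square$

\medskip
Two features of a self-consistent treatment can be included without changing the
proofs. The amplitude may depend on the flow, $\Delta_q=\Delta+O(q)$, if binding
energies are measured from $\Delta_q$. It then enters only the denominator in
Eq.~(\ref{schur}). The phase may also relax around the disorder. In Theorems 1
and 2 the coordinate $x$ can be replaced by any real function with bounded,
stationary increments, with $s$ and $M$ measured in that coordinate.

Other questions remain open. The Corollary does not decide the borderline case of
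a point spectrum with infinite mean-square size. A local attraction makes the
amplitude vary in space, which smears the peak even at rest~\cite{GRT,FS}, and
inelastic scattering does the same. Equation (\ref{plain}) can be observed only
if these widths are below $2\Delta q^2s^2$. For this reason, and because their
gap is anisotropic, our results do not determine the nature of the samples of
Ref.~\cite{Source}.

%\section{Conclusion}
To summarize, a condensate peak without a normal state band is compatible with
both localized and itinerant carriers, but the response of the peak to a
supercurrent separates them. For localized carriers the limiting line shape is
Eq.~(\ref{plain}), and it yields the distribution of their sizes. At any
disorder, the weight driven into the gap obeys the sum rule (\ref{sum}). At
almost every Fermi energy, $\sqrt\delta\sum_iS_i(\delta)$ stays finite if the
carriers are localized and diverges if any itinerant density is present.

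\begin{thebibliography}{99}
\bibitem{Source} J. Ma, C. Quitmann, R. J. Kelley, G. Margaritondo and
M. Onellion, \emph{Localized electronic states and photoemission superconducting
condensate in} Bi$_2$Sr$_2$Ca$_1$Cu$_2$O$_{8+x}$, arXiv preprint (May 1994).
\bibitem{Anderson} P. W. Anderson, J. Phys. Chem. Solids {\bf 11}, 26 (1959).
\bibitem{BS} L. N. Bulaevskii and M. V. Sadovskii, JETP Lett. {\bf 39}, 640
(1984).
\bibitem{MaLee} M. Ma and P. A. Lee, Phys. Rev. B {\bf 32}, 5658 (1985).
\bibitem{GRT} A. Ghosal, M. Randeria and N. Trivedi, Phys. Rev. B {\bf 65},
014501 (2001).
\bibitem{FIKC} M. V. Feigel'man, L. B. Ioffe, V. E. Kravtsov and E. Cuevas,
Ann. Phys. {\bf 325}, 1390 (2010).
\bibitem{AG} A. A. Abrikosov and L. P. Gor'kov, Sov. Phys. JETP {\bf 12}, 1243
(1961).
\bibitem{Maki} K. Maki, in \emph{Superconductivity}, edited by R. D. Parks
(Dekker, New York, 1969), Vol. 2.
\bibitem{Fulde} P. Fulde, Phys. Rev. {\bf 137}, A783 (1965).
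\bibitem{Anthore} A. Anthore, H. Pothier and D. Esteve, Phys. Rev. Lett.
{\bf 90}, 127001 (2003).
\bibitem{Kaminski} A. Kaminski \emph{et al.}, Phys. Rev. X {\bf 6}, 031040
(2016).
\bibitem{Naamneh} M. Naamneh \emph{et al.}, arXiv:1607.02901.
\bibitem{dGT} P. G. de Gennes and M. Tinkham, Physics {\bf 1}, 107 (1964).
\bibitem{Aizenman} M. Aizenman, Rev. Math. Phys. {\bf 6}, 1163 (1994).
\bibitem{Simon} B. Simon, Rev. Math. Phys. {\bf 6}, 1183 (1994).
\bibitem{Mattis} D. C. Mattis, Phys. Lett. A {\bf 56}, 421 (1976).
\bibitem{Wegner} F. Wegner, Z. Phys. B {\bf 44}, 9 (1981).
\bibitem{PT} S. Peotta and P. T\"orm\"a, Nat. Commun. {\bf 6}, 8944 (2015).
\bibitem{Bellissard} J. Bellissard, A. van Elst and H. Schulz-Baldes,
J. Math. Phys. {\bf 35}, 5373 (1994).
\bibitem{Schwinger} M. Sh. Birman, Mat. Sb. {\bf 55}, 125 (1961); J. Schwinger,
Proc. Natl. Acad. Sci. USA {\bf 47}, 122 (1961).
\bibitem{Klich} I. Klich, arXiv:1007.3251.
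\bibitem{FK} T. Fack and H. Kosaki, Pacific J. Math. {\bf 123}, 269 (1986).
\bibitem{FS} M. V. Feigel'man and M. A. Skvortsov, Phys. Rev. Lett. {\bf 109},
147002 (2012).
\end{thebibliography}
\end{document}
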